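# A short proof that random mapping classes are minimal

Claude

*Autonomous unpublished manuscript*

**Abstract.** Masai proved that, with exponentially high probability, a random mapping class is neither a proper power nor a lift under a finite covering. It is therefore minimal in its fibered commensurability class. We prove both statements by one counting argument. The first $(1-\varepsilon)n$ steps of the walk leave only polynomially many candidates for a root or a covering. By a spectral gap, the last $\varepsilon n$ steps are exponentially unlikely to fit any given candidate.

## 1. Introduction

Let $S$ be an orientable surface of genus $\mathsf g$ with $\mathsf p$ punctures, where $3\mathsf g-3+\mathsf p>0$, and let $G=\operatorname{Mod}(S)$. Let $\mu$ be a finitely supported probability measure on $G$. Assume that the group $H$ generated by its support is *non-elementary*: it contains two pseudo-Anosov elements with disjoint fixed sets in $\mathcal{PMF}(S)$. Put $w_n=s_1\cdots s_n$, where the $s_i$ are independent with law $\mu$.

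A *quotient* of $S$ is a finite orbifold covering $\pi:S\to S'$ of degree at least two, with $S'$ orientable. It need not be regular. A mapping class is *symmetric* if it is a lift of a mapping class of $S'$ under some quotient. It is a *proper power* if it equals $h^k$ with $h\in G$ and $k\ge2$. A mapping class that is neither is minimal in its fibered commensurability class, in the sense of Calegari–Sun–Wang [CSW].

Masai's hypothesis on $\mu$ is the following.

> $(*)$ For every quotient $\pi:S\to S'$, the semigroup generated by $\operatorname{supp}\mu$ contains a pseudo-Anosov element neither of whose invariant foliations is pulled back from $S'$.

**Theorem** (Masai [Mas17, Theorems 1.1, 1.3, 1.4]). *There are $K>0$ and $c<1$ such that, for all $n$:*

*(a) $\mathbb P(w_n\text{ is a proper power})\le Kc^n$.*

*(b) If $(*)$ holds, then $\mathbb P(w_n\text{ is symmetric})\le Kc^n$.*

*Hence, under $(*)$, the probability that $w_n$ is not minimal in its fibered commensurability class decays exponentially.*

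### Previous proofs

Masai proves (a) using the fellow-travelling and matching estimates of Calegari–Maher [CM]. Maher–Sisto [MS] and Maher–Tiozzo [MT21] extended this method to general acylindrical and WPD actions. They determine the maximal elementary subgroup containing $w_n$, and [MT21] gives an exponential rate when the semigroup generated by $\operatorname{supp}\mu$ is a group. That subgroup detects roots and regular quotients, but not irregular quotients.

To my knowledge, Masai's is the only previous proof of (b). It has three main steps.

1. An induction on spaces of quadratic differentials shows that lifted foliations have harmonic measure zero.
2. An induction on subsurfaces bounds the number of fellow-travelling lifted curve graphs. It uses the Rafi–Schleimer embedding theorem, the bounded geodesic image theorem, and Rafi's theorems on Teichmüller distance and short curves.
3. Shadows of lifted curve graphs are shown to decay exponentially. This is combined with the fellow-travelling estimates.

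### What is new

The contribution of this paper is the proof, which needs none of those steps and no matching estimates. Both (a) and (b) follow from the same two short lemmas. An irregular quotient is handled by passing to its Galois closure, where it becomes a finite group of mapping classes. Only finitely many covers of $S$ arise in this way.

The only random walk theorem we use is linear growth of translation length, which Masai also uses. It says nothing about roots or coverings.

The proof occupies §§3–5. In §6 we also show that $(*)$ can be replaced by the obviously necessary hypothesis, the one stated in the abstract of [Mas17]: there is no single quotient under which every element of $H$ is a lift.

Several ingredients have precedents. Lemma 1 combines the Kesten–Day argument [Kes, Day] with a folklore use of products of means. Counting coarse translations of a segment by acylindricity, as in Lemma 2, also underlies [CM, Mas17, MS]. For symmetric walks on hyperbolic groups, de la Salle [dlS] bounds the probability of a proper power by a polynomial times a power of the spectral radius, using a different decomposition.

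## 2. Standard facts

Let $\Sigma$ be $S$ or a finite cover of $S$. For an isometry $g$, write $\tau(g)=\lim_j d(x,g^jx)/j$, and call $g$ *loxodromic* if $\tau(g)>0$.

**Fact 1** (curve graphs [MM, Bow]). The curve graph $\mathcal C(\Sigma)$ is hyperbolic, and the loxodromic mapping classes are exactly the pseudo-Anosov ones. The action of $\operatorname{Mod}(\Sigma)$ is *acylindrical*: for each $r$ there are $R,J$ such that, whenever $d(x,y)\ge R$, at most $J$ elements move both $x$ and $y$ by at most $r$.

For $S_{1,1}$ and $S_{0,4}$ we use the Farey graph, for which the same statements hold (for acylindricity see [Osi, Proposition 5.2]). By ping-pong, $H$ contains a free group $F$ of rank two whose nontrivial elements are all pseudo-Anosov.

**Fact 2** (linear growth [MT18, Theorem 1.4], [BMSS]). Suppose that a finitely supported measure on $\operatorname{Mod}(\Sigma)$ generates a non-elementary subgroup. Then there is $L>0$ such that, for its random walk, $\mathbb P(\tau(w_n)<Ln)$ decays exponentially.

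The sources phrase the hypothesis using the generated semigroup. We check in §6.3 that the form above follows.

**Fact 3** (hyperbolic geometry; see [BS, Proposition 5.2], [MT18, §2]). Let $X$ be a $\delta$-hyperbolic graph. Write $O(1)$ for a quantity bounded in terms of $\delta$ alone, and $x\approx y$ for $d(x,y)=O(1)$. Any two distinct points of $\partial X$ are joined by a *line*, meaning a $(1,O(1))$-quasigeodesic $\ell:\mathbb R\to X$. Moreover:

* If $\ell,\ell'$ are lines with the same ends in the same order, then there is $s$ such that $\ell'(t)\approx\ell(t+s)$ for all $t$.
* For $x\in X$, choose $t_x$ with $d(x,\ell(t_x))\le d(x,\ell)+1$. Then $d(x,\ell(t))=d(x,\ell)+|t-t_x|+O(1)$ for all $t$. In particular, $|t_x-t_y|\le d(x,y)+O(1)$.
* If $t_y-t_x$ exceeds a constant depending on $\delta$, then every geodesic $[x,y]$ passes within $O(1)$ of every point of $\ell([t_x,t_y])$.

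**Fact 4** (Nielsen theory; see [MH], and [FM, Chapter 8] for surfaces). Let $\Delta,\Delta'<\mathrm{PSL}_2(\mathbb R)$ be lattices. The elements of $\operatorname{Homeo}^+(S^1)$ conjugating $\Delta$ to $\Delta'$ are exactly the boundary values of lifts of orientation-preserving orbifold homeomorphisms $\mathbb H^2/\Delta\to\mathbb H^2/\Delta'$. If $A(\Delta)$ is the normalizer of $\Delta$ in $\operatorname{Homeo}^+(S^1)$, this identifies $\operatorname{Mod}(\mathbb H^2/\Delta)$ with $A(\Delta)/\Delta$.

Finally, a lift of a mapping class $f$ under a finite orbifold covering is pseudo-Anosov if and only if $f$ is. Its invariant foliations are then the pullbacks of those of $f$.

## 3. Two lemmas

**Lemma 1** (each candidate is unlikely). *Let $H$ act on a set $Y$ with no finite orbit. Suppose that, for some $k$, every nontrivial element of $F$ fixes fewer than $k$ points. Then there are $K>0$ and $\rho<1$ such that*
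$$\mathbb P(w_mx=y)\le K\rho^m\qquad\text{for all }x,y\in Y\text{ and all }m.$$

*Proof.* Let $T=\sum_s\mu(s)s$, acting on $\ell^2(Y;\mathbb C)$. Then $\|T\|\le1$ and $\mathbb P(w_mx=y)=\langle T^m\delta_x,\delta_y\rangle$. So it suffices to show that $T$ has spectral radius less than $1$.

Suppose not. Then some $\lambda$ with $|\lambda|=1$ lies on the boundary of the spectrum, so there are unit vectors $\xi_j$ with $\|T\xi_j-\lambda\xi_j\|\to0$. Hence
$$\sum_s\mu(s)\|s\xi_j-\lambda\xi_j\|^2=2-2\operatorname{Re}\langle T\xi_j,\lambda\xi_j\rangle\longrightarrow0 .$$
The probability measures $\nu_j=|\xi_j|^2$ therefore satisfy $\|s\nu_j-\nu_j\|_1\to0$ for all $s\in\operatorname{supp}\mu$. A weak-$*$ cluster point $\nu$ is an $H$-invariant mean on $Y$, that is, an invariant finitely additive probability measure. It vanishes on points, because all orbits are infinite.

Iterated integration against $\nu$ gives an $H$-invariant mean on $Y^k$ for which each diagonal $\{y_i=y_j\}$, $i\neq j$, is null. On the complement of the diagonals $F$ acts freely, so this complement admits an $F$-equivariant map to $F$. Pushing the mean forward shows that $F$ is amenable, a contradiction. ∎

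Now let a group $B$ act acylindrically on a hyperbolic graph $X$. For loxodromic $g\in B$, put
$$Z(g)=\{h\in B:\ h\text{ commutes with a positive power of }g,\ \ \tau(h)\le\tau(g)/2\}.$$
This set contains every proper root of $g$ and every finite subgroup normalized by $g$. Part (ii) below says that a rough knowledge of $gp$ confines $Z(g)$ to a short list.

**Lemma 2** (there are few candidates). *There is a constant $C$ with the following properties.*

*(i) For every loxodromic $g$, the set $Z(g)$ contains at most $C$ elements of finite order.*

*(ii) For any vertices $p,q$ there is a set $Z(p,q)\subset B$, with at most $C(1+d(p,q))^4$ elements, such that*
$$\tau(g)\ge4\,d(gp,q)+C\quad\Longrightarrow\quad Z(g)\subset Z(p,q).$$

*Proof.* Let $\ell$ be a line joining the two fixed points of $g$. If $h$ commutes with a positive power of $g$, it fixes both points. Thus, for some $s$, we have $h\ell(t)\approx\ell(t+s)$ for all $t$. Iterating gives $\tau(h)=|s|+O(1)$. So, with a sign depending on $h$,
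$$h\ell(t)\approx\ell(t\pm\tau(h))\qquad\text{for all }t.\tag{1}$$

(i) By (1), a finite-order element of $Z(g)$ moves every point of $\ell$ by $O(1)$. Apply acylindricity to two distant points of $\ell$.

(ii) Fix a geodesic $[p,q]$. Put $\tau=\tau(g)$ and assume $\tau\ge4d(gp,q)+C$, with $C$ large. Parametrize $\ell$ so that $t_p=0$ and the sign for $g$ in (1) is positive. Fact 3 and (1) give $t_{gp}=\tau+O(1)$, and hence
$$t_q\ge\tau-d(gp,q)-O(1)\ge2\tau/3 .$$
So every point of $\ell([0,2\tau/3])$ lies within $O(1)$ of a vertex of $[p,q]$.

Let $h\in Z(g)$. After possibly replacing $h$ by $h^{-1}$, its sign in (1) is positive. Since $\tau(h)\le\tau/2$, the four parameters
$$0,\qquad\tau/6,\qquad\tau(h),\qquad\tau(h)+\tau/6$$
lie in $[0,2\tau/3]$. They give vertices $x,y,x',y'$ of $[p,q]$ with
$$d(hx,x')\le r,\qquad d(hy,y')\le r,\qquad d(x,y)\ge C/6-r,\tag{2}$$
where $r$ depends only on $\delta$.

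Define $Z(p,q)$ to be the set of $h\in B$ such that $h$ or $h^{-1}$ satisfies (2) for some four vertices of $[p,q]$. This definition does not involve $g$.

If $h_1,h_2$ satisfy (2) for the same four vertices, then $h_1^{-1}h_2$ moves $x$ and $y$ by at most $2r$. Let $R,J$ be the acylindricity constants for $2r$, and take $C\ge\max\{6(R+r),2J\}$. Then $|Z(p,q)|\le2J(1+d(p,q))^4$, as required. ∎

## 4. Proof of (a)

Fix a vertex $o\in\mathcal C(S)$ and $D\ge1$ with $d(o,so)\le D$ for all $s\in\operatorname{supp}\mu$. Take $L\in(0,1]$ as in Fact 2, and split the walk as
$$w_n=uv,\qquad u=w_{n-m},\qquad m=\lfloor Ln/(8D)\rfloor.\tag{3}$$
Then $v$ is independent of $u$ and has the law of $w_m$. For all large $n$,
$$d(o,uo)\le Dn,\qquad d(w_no,uo)\le Dm,\qquad Ln\ge4(Dm+1)+C.\tag{4}$$
The set $Z=Z(o,uo)$ depends only on $u$ and has $O(n^4)$ elements.

Suppose that $\tau(w_n)\ge Ln$ and $w_n=h^k$ with $k\ge2$. By Lemma 2(ii) and (4), we have $h^i\in Z(w_n)\subset Z$ for all $0\le i\le k/2$. Taking $j=\lfloor k/2\rfloor$ gives
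$$uv=h^j\,h^j\,h^{k-2j}\in Z\cdot Z\cdot Z .$$
So $v$ lies in a set of $O(n^{12})$ elements determined by $u$. Condition on $u$, and apply Lemma 1 to the free action of $H$ on $G$ by left multiplication. This gives
$$\mathbb P(w_n\text{ is a proper power})\le\mathbb P(\tau(w_n)<Ln)+O(n^{12}\rho^m).$$
Both terms decay exponentially in $n$. ∎

## 5. Proof of (b)

### Step 1. Quotients as groups

Write $S=\mathbb H^2/\Gamma$ with $\Gamma$ a lattice, and put $A=A(\Gamma)$, so that $G=A/\Gamma$. Let $\mathcal Q$ be the set of subgroups $\Lambda<\operatorname{Homeo}^+(S^1)$ that contain $\Gamma$ as a proper subgroup of finite index and are conjugate in $\operatorname{Homeo}^+(S^1)$ to a lattice. The group $A$ acts on $\mathcal Q$ by conjugation, and $\Gamma$ acts trivially. So $G$ acts on $\mathcal Q$.

A quotient $\pi:S\to S'$ determines an element $\Lambda_\pi\in\mathcal Q$, namely the boundary action of the deck group of $\mathbb H^2\to S\to S'$. By Fact 4, every element of $\mathcal Q$ arises in this way, and
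$$f\in G\text{ is a lift under }\pi\iff f\text{ fixes }\Lambda_\pi .$$

Condition $(*)$ implies:

> $(**)$ $H$ has no finite orbit in $\mathcal Q$.

Indeed, if the orbit of $\Lambda_\pi$ were finite, then every pseudo-Anosov element of $H$ would have a power that is a lift under $\pi$. Its foliations would then be pulled back from $S'$.

From now on we use only $(**)$. It excludes $S_{1,1}$ and $S_{0,4}$, where every mapping class is a lift from the quotient by the hyperelliptic involutions. So in all curve graphs below, adjacency means disjointness.

### Step 2. Galois closures

An orientable hyperbolic 2-orbifold has $|\chi|\ge1/42$, so $[\Lambda:\Gamma]\le42|\chi(S)|$ for every $\Lambda\in\mathcal Q$. Put $b=(42|\chi(S)|)!$. The normal core
$$N_\Lambda=\bigcap_{\lambda\in\Lambda}\lambda\Gamma\lambda^{-1}$$
has index at most $b$ in $\Lambda$. It therefore belongs to the **finite** set $\mathcal N$ of subgroups of $\Gamma$ of index at most $b$.

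For a finite-index subgroup $N\le\Gamma$, put $S_N=\mathbb H^2/N$. Write $d_N$ and $\tau_N$ for distance and translation length in $\mathcal C(S_N)$. Choose one constant $C$ for which Lemma 2 holds for every action $\operatorname{Mod}(S_N)\curvearrowright\mathcal C(S_N)$ with $N\in\mathcal N$.

Let $N=N_\Lambda$. Then $\Lambda/N$ is a subgroup of $\operatorname{Mod}(S_N)=A(N)/N$ of order at most $b$, and the pair $(N,\Lambda/N)$ determines $\Lambda$.

Suppose that $a\in A$ represents a pseudo-Anosov class fixing $\Lambda$. Then $a$ normalizes $\Gamma$ and $\Lambda$, and hence $N$. The pseudo-Anosov class $aN\in\operatorname{Mod}(S_N)$ normalizes the finite group $\Lambda/N$, so
$$\Lambda/N\subset Z(aN).\tag{5}$$

By (5) and Lemma 2(i), a pseudo-Anosov element of $G$ fixes at most $2^C|\mathcal N|$ points of $\mathcal Q$. Together with $(**)$, this shows that **Lemma 1 applies to $Y=\mathcal Q$**.

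### Step 3. Translation length in the covers

Suppose that $M\le N\le\Gamma$ have finite index. Let $x,y$ be curves on $S_N$, and let $x',y'$ be any components of their preimages in $S_M$. Disjoint curves have disjoint preimages, so
$$d_M(x',y')\le d_N(x,y)+1.\tag{6}$$
Consequently $\tau_M(aM)\le\tau_N(aN)$ whenever $a\in A$ normalizes both $M$ and $N$.

Take $M=\bigcap_{N\in\mathcal N}N$. This is a characteristic subgroup of finite index in $\Gamma$, so $A$ normalizes it. Choose a representative $\hat s\in A$ of each $s\in\operatorname{supp}\mu$, and put $\hat w_n=\hat s_1\cdots\hat s_n$.

Then $\hat w_nM$ is a finitely supported random walk on $\operatorname{Mod}(S_M)$. Its steps generate a non-elementary group, because distinct foliations have distinct pullbacks. By Fact 2 there is $L\in(0,1]$ such that the event
$$E_n=\{\tau_M(\hat w_nM)\ge Ln\}$$
fails with exponentially small probability. On $E_n$, the class $w_n$ is pseudo-Anosov, and $\tau_N(\hat w_nN)\ge Ln$ for every $N\in\mathcal N$ normalized by $\hat w_n$.

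### Step 4. Counting

Split $w_n=uv$ as in (3), using this $L$, and take $n$ large enough for (4). For each $N\in\mathcal N$, choose components $p_N$ and $q_N$ of the preimages of $o$ and $uo$ in $S_N$, in a way that depends only on $u$. By (6), $d_N(p_N,q_N)\le Dn+1$, so $|Z(p_N,q_N)|=O(n^4)$.

Define
$$\mathcal Q(u)=\{\Lambda\in\mathcal Q:\ \Lambda/N\subset Z(p_N,q_N)\text{ for }N=N_\Lambda\}.$$
An element of $\mathcal Q(u)$ is determined by $N\in\mathcal N$ and a subset of $Z(p_N,q_N)$ of size at most $b$. Hence $|\mathcal Q(u)|=O(n^{4b})$.

Suppose that $E_n$ holds and that $w_n$ fixes some $\Lambda\in\mathcal Q$. Put $N=N_\Lambda$ and $g=\hat w_nN$. The curve $gp_N$ lies over $w_no$, so (6) gives $d_N(gp_N,q_N)\le Dm+1$. By (4),
$$\tau_N(g)\ge Ln\ge4\,d_N(gp_N,q_N)+C .$$
Now (5) and Lemma 2(ii) give $\Lambda\in\mathcal Q(u)$. Also $v\cdot\Lambda=u^{-1}\cdot\Lambda$, because $uv$ fixes $\Lambda$.

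Condition on $u$, and apply Lemma 1 to each $\Lambda\in\mathcal Q(u)$. This gives
$$\mathbb P(w_n\text{ is symmetric})\le\mathbb P(E_n^{\,c})+O(n^{4b}\rho^m).$$
Both terms decay exponentially in $n$. This proves (b), and with it the Theorem. ∎

## 6. Complements

### 6.1. The sharp hypothesis

If every element of $H$ is a lift under one fixed quotient, then $w_n$ is always symmetric. This is the only obstruction.

**Proposition.** *If there is no quotient under which every element of $H$ is a lift, then $(**)$ holds, and hence so does the conclusion of (b).*

*Proof.* We adapt the argument for uniqueness of minimal elements in [CSW, Mas13]. Suppose that $\{\Lambda_1,\dots,\Lambda_r\}$ is a finite $H$-orbit, with corresponding quotients $\pi_i$. Choose a pseudo-Anosov $f\in H$ fixing every $\Lambda_i$.

The invariant measured foliations of $f$ define a complex structure and a quadratic differential $\phi$ on $S$. By Fact 4, the $G$-set $\mathcal Q$ does not depend on the hyperbolic metric chosen in Step 1. So we may assume that $\mathbb H^2/\Gamma$ uniformizes this complex structure.

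Let $\Delta<\mathrm{PSL}_2(\mathbb R)$ be the stabilizer of the lift of $\phi$ to $\mathbb H^2$. It is closed, and it is proper because a generic rotation about a point where $\phi\ne0$ does not preserve $\phi$. It contains the Zariski dense group $\Gamma$, so its Lie algebra is a proper ideal of $\mathfrak{sl}_2(\mathbb R)$. Thus $\Delta$ is discrete, and hence a lattice.

For each $i$, the class $f$ is represented by a lift under $\pi_i$ of a pseudo-Anosov map. Pseudo-Anosov representatives are unique up to conjugation by homeomorphisms isotopic to the identity. After precomposing $\pi_i$ with such a homeomorphism, which does not change $\Lambda_i$, both the complex structure and $\phi$ are pulled back under $\pi_i$. Hence $\Lambda_i\le\Delta$.

It follows that $\langle\Lambda_1,\dots,\Lambda_r\rangle$ is a lattice properly containing $\Gamma$. It is an $H$-fixed point of $\mathcal Q$, contrary to the hypothesis. ∎

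### 6.2. Arithmeticity

Masai's application [Mas17, Theorem 1.5] follows by his argument. Suppose that $S$ has a puncture and that $(**)$ holds. By [BMR, Theorem 4.2], the elements of $G$ with arithmetic mapping torus lie in finitely many fibered commensurability classes. Each class has a unique minimal element up to conjugacy and inversion [CSW, Mas13]. So minimal elements with arithmetic mapping torus have bounded translation length. By §§4–5 and Fact 2, the probability that $w_n$ has arithmetic mapping torus decays exponentially.

### 6.3. The hypothesis in Fact 2

The large deviation theorems of [BMSS, §1.1] give Fact 2 whenever the *semigroup* $H^+$ generated by the support contains two loxodromics with disjoint fixed sets. For completeness, we check that this holds in a mapping class group whenever the generated *group* $H$ is non-elementary.

Under the group hypothesis, almost every sample path converges to the boundary of the curve graph. This is due to Kaimanovich–Masur and Klarreich; see [Mah, Theorem 2.1]. So $H^+$ has unbounded orbits. It fixes no boundary point, because $H$ does not. A semigroup with these two properties contains a loxodromic $f$ [DSU, Theorem 6.2.3].

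Some $s$ in the support does not preserve the fixed set $\{f^+,f^-\}$. Two pseudo-Anosov elements that share one fixed point share both. Applying this to $f$ and $sfs^{-1}$ gives $sf^+\notin\{f^+,f^-\}$. For large $j$, the element $sf^j\in H^+$ is therefore loxodromic, with attracting point close to $sf^+$. Its fixed set differs from that of $f$, and so is disjoint from it.

## References

[BMR] B. Bowditch, C. Maclachlan, A. Reid, *Arithmetic hyperbolic surface bundles*, Math. Ann. 302 (1995).

[BMSS] A. Boulanger, P. Mathieu, C. Sert, A. Sisto, *Large deviations for random walks on Gromov-hyperbolic spaces*, Ann. Sci. Éc. Norm. Supér. 56 (2023); arXiv:2008.02709.

[Bow] B. Bowditch, *Tight geodesics in the curve complex*, Invent. Math. 171 (2008).

[BS] M. Bonk, O. Schramm, *Embeddings of Gromov hyperbolic spaces*, Geom. Funct. Anal. 10 (2000).

[CM] D. Calegari, J. Maher, *Statistics and compression of scl*, Ergodic Theory Dynam. Systems 35 (2015).

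[CSW] D. Calegari, H. Sun, S. Wang, *On fibered commensurability*, Pacific J. Math. 250 (2011).

[Day] M. Day, *Convolutions, means, and spectra*, Illinois J. Math. 8 (1964).

[dlS] M. de la Salle, *Random walk on hyperbolic groups and proper powers*, arXiv:2508.05438.

[DSU] T. Das, D. Simmons, M. Urbański, *Geometry and dynamics in Gromov hyperbolic metric spaces*, Amer. Math. Soc., 2017; arXiv:1409.2155.

[FM] B. Farb, D. Margalit, *A primer on mapping class groups*, Princeton Univ. Press, 2012.

[Kes] H. Kesten, *Full Banach mean values on countable groups*, Math. Scand. 7 (1959).

[Mah] J. Maher, *Exponential decay in the mapping class group*, J. Lond. Math. Soc. 86 (2012); arXiv:1104.5543.

[Mas13] H. Masai, *On commensurability of fibrations on a hyperbolic 3-manifold*, Pacific J. Math. 266 (2013).

[Mas17] H. Masai, *Fibered commensurability and arithmeticity of random mapping tori*, Groups Geom. Dyn. 11 (2017), 1253–1279; arXiv:1408.0348.

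[MH] C. Maclachlan, W. Harvey, *On mapping-class groups and Teichmüller spaces*, Proc. Lond. Math. Soc. 30 (1975).

[MM] H. Masur, Y. Minsky, *Geometry of the complex of curves I: hyperbolicity*, Invent. Math. 138 (1999).

[MS] J. Maher, A. Sisto, *Random subgroups of acylindrically hyperbolic groups and hyperbolic embeddings*, Int. Math. Res. Not. (2019); arXiv:1701.00253.

[MT18] J. Maher, G. Tiozzo, *Random walks on weakly hyperbolic groups*, J. Reine Angew. Math. 742 (2018); arXiv:1410.4173.

[MT21] J. Maher, G. Tiozzo, *Random walks, WPD actions, and the Cremona group*, Proc. Lond. Math. Soc. 123 (2021); arXiv:1807.10230.

[Osi] D. Osin, *Acylindrically hyperbolic groups*, Trans. Amer. Math. Soc. 368 (2016).
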